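# Crystallography Without Accidents

Claude

*Autonomous unpublished manuscript*

*Abstract.* Mermin argued that a stable crystal, periodic or not, has a Bragg peak at every vector of its lattice that symmetry does not extinguish. He also conjectured that its lattice has no symmetry that a distortion could remove while preserving the point group. For crystals of finite rank with rapidly decaying amplitudes, we derive both claims from a stronger one. For almost every Landau free energy, the wave-vectors, intensities and phases of every such stable crystal obey no polynomial relation with rational coefficients beyond those its space group imposes. The wave-vectors also satisfy a Diophantine inequality. No nondegeneracy of the minimum is assumed. If the Landau coefficients are allowed to be discontinuous, the statement about amplitudes holds whenever these are absolutely summable, in finite or infinite rank.

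## I. Introduction

Fourier-space crystallography describes a crystal by a lattice of wave-vectors and a set of phase functions.¹ Mermin (1992) gave a physical reason for this description. If a peak is missing from the lattice, and no screw axis or glide plane accounts for it, then a generic free energy contains a term linear in the missing amplitude, and the density is unstable. The classification has since been considerably extended, but the stability argument is still quoted in its original form.² We know of no proof or strengthening of it. This paper makes three advances:

1. The extinction rule becomes a theorem about all the stable crystals of a typical free energy at once. It is one case of a rule that also forbids accidental equalities of intensities, accidental values of phases, and accidental relations among lattice parameters.

2. We prove Mermin's conjecture, made in a footnote, that stability rules out lattice symmetries which a distortion preserving the point group can destroy.

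3. We show that stability restricts the arithmetic of a quasiperiodic lattice. Its wave-vectors can approach zero only as fast as an inverse power of their indices.

The linear instability does not settle even the original question, for three reasons:

*(a) The crystal depends on the free energy.* A given density with a missing peak is unstable for most free energies. But there are uncountably many such densities, and each free energy might stabilize a different one.

*(b) One coefficient controls many terms.* Congruent polygons of wave-vectors share a Landau coefficient, even when the rotation relating them is no symmetry of the lattice. In a dense lattice a smooth coefficient also affects infinitely many nearly congruent polygons.

*(c) The minimum has no gap.* A dense lattice contains arbitrarily small wave-vectors, and with them arbitrarily soft phonons and phasons. We cannot follow the minimum by inverting its second derivative.

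We deal with (a) and (c) by comparing the minima of two free energies directly,³ and with (b) by constructing free energies that recognize the point group. Section II states the results, Section III proves them, and Section IV applies them to trigonal crystals.

> ¹ Rokhsar, Wright and Mermin (1988); Rabson *et al.* (1991).
>
> ² Fisher and Rabson (2003) develop the classification through group cohomology. Lifshitz (2011) reviews the stability argument. Lenz and Moody (2009) study what follows when extinctions are few, taking their scarcity as a hypothesis.
>
> ³ Comparing minimizers under additive perturbations is a familiar device; see Mañé (1996) and Morris (2020), who prove generic uniqueness. Our "almost every" follows Hunt, Sauer and Yorke (1992). Polynomial perturbations are combined with the Borel–Cantelli lemma, for a different problem, by Kaloshin and Hunt (2007).

## II. Stability as a Problem in Probability

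We write the deviation of the density from its mean as

$$\rho(\mathbf r)=\sum_{n\in\mathbb Z^D}u(n)\,e^{iKn\cdot\mathbf r},\tag{1}$$

where $K$ is a real $3\times D$ matrix, $u(-n)=u(n)^*$ and $u(0)=0$. Fix any $R>0$. A *configuration* is a pair $x=(K,u)$ with $\sum|u(n)|<R$ and $\sum|n|^s|u(n)|<\infty$ for every $s$. Configurations converge if they do so in $K$ and in each of these weighted norms.

A configuration is a *crystal* if $K$ has rank three, $Kn\ne0$ for all integral $n\neq0$, and the support of $u$ generates $\mathbb Z^D$. Its lattice is $K\mathbb Z^D$.

A Landau free energy has the form

$$F(x)=\sum_{q\ge2}\ \sum_{n_1+\cdots+n_q=0}A_q(Kn_1,\ldots,Kn_q)\,u(n_1)\cdots u(n_q),\tag{2}$$

with real coefficients invariant under $O(3)$. Fix any integer $r\ge2$ and put

$$\|F\|=\sum_q R^q\max_{|\alpha|\le r}\ \sup|\partial^\alpha A_q|.\tag{3}$$

A *Landau polynomial* is a finite sum of the form (2) with smooth coefficients of compact support.

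We call $F$ *admissible* if it is continuous, and twice continuously differentiable along every line $x+s(\dot K,\dot u)$ with $\dot u$ finitely supported. Term-by-term differentiation shows that this holds when $\|F\|<\infty$. It still holds after we add finitely many gradient terms, whose $A_q$ are polynomials. A crystal is *stable* if it is a local minimum of $F$ among configurations with the same $D$. Both the amplitudes and the lattice are free to relax, and metastable crystals are included.

The point group $G$ of a crystal consists of the $g\in O(3)$ for which

$$gK=KM_g,\qquad u(M_gn)=e^{2\pi i\Phi_g(n)}u(n),\tag{4}$$

with $M_g\in GL(D,\mathbb Z)$ and $\Phi_g$ linear modulo one. It is finite, because it permutes the finitely many peaks above any threshold. We write $gn$ for $M_gn$.

Let $S(x)$ be the real vector space of all pairs $(K',u')$ satisfying (4) with the same $g$, $M_g$ and $\Phi_g$. It describes every way of changing the crystal while keeping its space group. Averaging over $G$ shows that its finitely supported amplitudes are spanned by

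$$u_{n,z}=\sum_{g\in G}\Big[z\,e^{2\pi i\Phi_g(n)}\,1_{gn}+z^*e^{-2\pi i\Phi_g(n)}\,1_{-gn}\Big],\qquad n\ne0,\ z\in\mathbb C,\tag{5}$$

where $1_n$ is the unit amplitude at $n$.

Finally, an *invariant* is a polynomial with rational coefficients in two kinds of quantity: the scalar products $Kn\cdot Kn'$, and the real and imaginary parts of products $u(n_1)\cdots u(n_q)$ with $\sum n_i=0$. Invariants are unchanged by rotations of $K$ and by gauge transformations. There are countably many of them.

**Theorem 1.** *There are Landau polynomials $P_1,P_2,\ldots$, with $\sum\|P_j\|\le1$, that have the following property. Let $F$ be admissible, and let the $t_j$ be independent and uniform in $[-1,1]$. With probability one, every stable crystal $x=(K,u)$ of*

$$F_t=F+\sum_jt_jP_j,\tag{6}$$

*of every finite rank, satisfies both of these conditions:*

*(A) There are $c,\nu>0$ such that $|Kn|\ge c|n|^{-\nu}$ for all $n\neq0$.*

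*(B) Every invariant that vanishes at $x$ vanishes throughout $S(x)$.*

The $P_j$ do not depend on $F$. Applying the theorem to a large multiple of $F$ makes the perturbation as small as we please. Condition (B) has the following consequences.

1. *A peak $n\ne0$ is absent only if some $g\in G$ has $gn=n$ and $\Phi_g(n)\not\equiv0$.* Suppose $u(n)=0$ and there is no such $g$. Then (5) is nonzero at $n$ for $z=1$ or $z=i$. Write $n=\sum n_i$ with every $u(n_i)\ne0$. The product $u(-n)\prod u(n_i)$ vanishes at $x$, but not after a small multiple of (5) is added to $u$. This contradicts (B).

2. *Two peaks have the same nonzero intensity only if $n'=\pm gn$ for some $g\in G$.* Otherwise we can rescale $u$ on the set $\pm Gn$ alone. This stays in $S(x)$ and changes the invariant $|u(n)|^2-|u(n')|^2$. The diffraction pattern therefore has exactly the symmetry of the Laue group.

3. *Every symmetry of the lattice survives every distortion that preserves $G$.* If an integral matrix $M$ acts as an isometry, the invariants $KMn\cdot KMn'-Kn\cdot Kn'$ vanish at $x$. By (B) they vanish for every $K'$ with $gK'=K'M_g$. This is Mermin's conjecture, and it covers phason strains as well as ordinary ones.

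4. *Invariants whose values fill an open set as we move through $S(x)$ take algebraically independent values at $x$.* A rational polynomial relation among them would hold on that open set, and so would be trivial.

Mermin placed no continuity condition on the coefficients. With that freedom, the conclusions about amplitudes need neither rapid decay nor finite rank.

**Theorem 2.** *Take $r=0$ in (3), and allow the $P_j$ to have bounded discontinuous coefficients. Then (B) holds for invariants that involve only amplitudes, and consequences 1 and 2 hold, for every stable crystal with $\sum|u(n)|<R$, of finite or infinite rank.*

The configuration space for Theorem 2 is specified in III.E.

Neither theorem asserts that a particular free energy has a stable quasicrystal. The $P_j$ have unbounded order, so we make no claim about perturbations confined to the cubic and quartic terms. Densities whose amplitudes are not summable are not covered.

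## III. Why No Accident Survives

The list $P_j$ will be the union of countably many families, each of finite total norm. Multiplying each family by a positive constant makes the total at most one, and affects only the constants in the estimates below.

### III.A. Comparing Two Minima.

Suppose $wP$ is in the list, with $w>0$. Let $V$ be an open set of configurations and let $\varepsilon,\mu>0$. Consider the event that $F_t$ attains its minimum over $V$ at some $x$, and that there is an $x'\in V$, with

$$|P(x)|\le\varepsilon,\qquad P(x')\le-2\varepsilon,\qquad F_t(x')\le F_t(x)+\mu.\tag{7}$$

Freeze all the other coefficients and write $F_t=F'+aP$. Suppose the event occurs for the value $a$, with points $x,x'$, and also for a value $a'>a$, with minimizer $y$. Then

$$(F'+a'P)(y)\ \ge\ (F'+aP)(x)-(a'-a)\varepsilon,$$

$$(F'+a'P)(x')\ \le\ (F'+aP)(x)+\mu-2(a'-a)\varepsilon .$$

Since $y$ is a minimizer, $(a'-a)\varepsilon\le\mu$. Fubini's theorem⁴ now gives the estimate we need:

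*The event (7) has probability at most $\mu/(w\varepsilon)$.*

We take $V$ from a countable base of open sets. At a stable crystal the first derivative vanishes, so along any fixed direction $v$ we have $F_t(x+sv)\le F_t(x)+Cs^2$ for small $s$. This is the only use we make of the smoothness of $F$.

> ⁴ The event is the projection of a Borel subset of a product of Polish spaces. Such projections are measurable (Kechris 1995, Theorem 21.10).

### III.B. A Free Energy That Measures a Given Quantity.

Fix a crystal $x_0=(K_0,u_0)$ with point group $G$, and a number $\sigma\ge1$. For any configuration write $x\circ g=(KM_g,u\circ M_g)$. We must measure two kinds of quantity $H$:

(a) an invariant $h$ with $h(x\circ g)=h(x)$ for all $x$ and all $g\in G$;

(b) for three fixed index vectors, the averaged triple product

$$\omega(n,n',n'')=\frac1{|G|}\sum_{g\in G}\det g\;[KM_gn,\,KM_gn',\,KM_gn''].\tag{8}$$

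Say that $K$ has a *gap* at $(N,\delta)$ if no $n$ with $0<|n|\le2N$ satisfies $|Kn|\le2\delta$ in case (a), or $\delta<|Kn|\le2\delta$ in case (b).

**Lemma.** *There is a $\kappa\ge\sigma$, depending only on $x_0,\sigma,r,R$, such that for every $\lambda>0$ the following holds in some neighborhood $U$ of $x_0$. For all large $N$ and each $\delta\in[N^{-\sigma},N^{-1}]$ there is a Landau polynomial $P$ with*

$$\|P\|\le N^\kappa,\qquad|P(x)-H(x)|\le N^{-\lambda},\tag{9}$$

*the second inequality holding at every $x\in U$ whose $K$ has a gap at $(N,\delta)$.*

The essential point is that $\kappa$ does not depend on $\lambda$. In the proof $C_1$ and $C_2$ depend only on $x_0$ and $R$. The symbol "const" may depend on anything except $N$, $\delta$ and $x\in U$.

**1. Finitely many peaks determine $G$.** For small $f>0$ the finite set $T_f=\{n:|u_0(n)|\ge f\}$ generates $\mathbb Z^D$. Let $G_f$ consist of the $g\in O(3)$ that carry $K_0T_f$ into the lattice and preserve the amplitudes on $T_f$ up to a gauge function. Each such $g$ permutes $K_0T_f$ and determines its gauge function. The $G_f$ are therefore finite, they shrink as $f$ decreases, and their intersection is $G$.

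Choose $f$ with $G_f=G$. Write $T_f=\{n_1,\ldots,n_e\}$ and $a_i=u_0(n_i)$. By linearity we may suppose in case (b) that the three vectors are $n_1,n_2,n_3$.

Call a tuple $(m_1,\ldots,m_e)$ of index vectors *congruent* if $K_0m_i=gK_0n_i$ for all $i$ and some $g\in O(3)$. Call it *good* if $g\in G$. For $z\in\mathbb C^e$ define

$$W(z)=\prod_i\frac{|z_i|^2}{|a_i|^2},\qquad\Delta(z)=\sum_i\big(|z_i|^2-|a_i|^2\big)^2+\sum_c|z^c-a^c|^2 .$$

Here $c$ runs over a basis of the integral relations $\sum c_in_i=0$, and $z^c=\prod z_i^{c_i}$, with a negative power read as a positive power of $z_i^*$. Thus $\Delta$ vanishes exactly on the gauge transforms of $(a_i)$.

A congruent tuple obeys the same relations as the $n_i$. The value of $\Delta$ at

$$z_i=u_0(m_i)\,e^{2\pi im_i\cdot\theta},\qquad\theta\in\mathbb R^D/\mathbb Z^D,\tag{10}$$

is therefore independent of $\theta$. It is zero exactly when the tuple is good.

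**2. A polynomial that recognizes good tuples.** Let $\tau>0$ be small, and take a finite $B\supset T_f$ with $\sum_{n\notin B}|u_0(n)|<\tau$. Put

$$p=W^J\prod_d(1-\Delta/d),$$

where $d$ runs over the nonzero values of $\Delta$ on congruent tuples from $B$.

The *size* of a polynomial is the sum of the moduli of its coefficients, each weighted by $R^{\rm degree}$. Size is submultiplicative, and it bounds the polynomial when all $|z_i|\le R$.

The product over $d$ does not depend on $J$. So for large $J$ the polynomial $p$ has size at most $C_1^J$ and degree at most $C_1J$. Moreover, if all $|z_i|\le R$ and some $|z_i|\le2\tau$, then $W\le\tau/2$, and so for large $J$

$$|p(z)|\le\eta:=\tau^J.\tag{11}$$

Fix such a $J$. At the points (10) for congruent tuples from $B$, we have $p=1$ if the tuple is good and $p=0$ if it is not. By continuity there is a positive $\alpha<\min(\tau,f/4)$ such that, whenever each $z_i$ is within $2\alpha$ of (10),

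$$|p|\le\eta\ \ \text{(not good)},\qquad|1-p|\le\eta\ \text{ and }\ \big|1-|z_i|^2/|a_i|^2\big|\le\eta\ \ \text{(good)}.\tag{12}$$

Now put $\ell=\lfloor(\log N)/J\rfloor$ and

$$I(p)=\sum_{k=\ell}^{2\ell-1}\binom{2\ell-1}{k}p^k(1-p)^{2\ell-1-k},\qquad y_i=\frac1{|a_i|^2}\sum_{k=0}^{\ell-1}\Big(1-\frac{|z_i|^2}{|a_i|^2}\Big)^k .$$

We have $I(p)+I(1-p)=1$, and $|I(p)|\le(8\eta)^\ell$ when $|p|\le\eta$. In the good case of (12) we also have $\big||z_i|^2y_i-1\big|\le\eta^\ell$.

The polynomial $I(p)$, and any product of at most $e+3$ of the $y_i$, have degree at most $C_2J\ell$ and size at most $C_2^{J\ell}\le N^{\gamma}$, where $\gamma=\log C_2$. Since $\gamma$ does not depend on $\tau$, we may take $\tau$ so small that

$$N^\gamma(8\eta)^\ell\le\text{const}\cdot N^{\gamma+\log8\tau}\le\text{const}\cdot N^{-\lambda-1}.\tag{13}$$

**3. The free energy.** Let $\xi(\mathbf k_1,\ldots,\mathbf k_e)$ be a smooth $O(3)$-invariant function with values in $[0,1]$. Take it equal to one near the orbit of $(K_0n_i)$, and supported so near that orbit that it vanishes near $(K_0m_i)$ for every noncongruent tuple from $B$. If the support is small enough, each of its points is close to $(gK_0n_i)$ for a $g$ whose determinant $\epsilon=\pm1$ is unambiguous.

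Let $\beta$ be a smooth radial function with values in $[0,1]$, equal to one up to radius 1 and zero from radius 2 on. Define the filtered density

$$z[\mathbf k](\theta)=\sum_m\beta\Big(\frac{Km-\mathbf k}{\delta}\Big)u(m)e^{2\pi im\cdot\theta}.$$

Given a tuple $(m_i)$, put $z_i=z[Km_i]$. Let $z_i'$ be the same sum with an extra factor $Km$ in each term. Writing $\langle\ \rangle$ for the average over $\theta$, set

$$P(x)=\frac1{|G|}\,\mathrm{Re}\sum_{m_1,\ldots,m_e}\xi(Km_1,\ldots,Km_e)\,\Big\langle Y\,I(p(z))\prod_i z_i^*\,y_i\,u(m_i)e^{2\pi im_i\cdot\theta}\Big\rangle.\tag{14}$$

The factor $Y$ depends on the case:

(a) Express each index occurring in $h$ as $n=\sum c_in_i$. Then $Y$ is $h$ with $Kn$ replaced by $\mathbf k=\sum c_iKm_i$ and $u(n)$ replaced by $z[\mathbf k]$.

(b) $Y=\epsilon\,[\mathbf v_1,\mathbf v_2,\mathbf v_3]$, where $\mathbf v_i=y_i\,\mathrm{Re}(z_i^*z_i')$.

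When (14) is multiplied out, the average keeps just the terms whose indices sum to zero. Their coefficients are $O(3)$-invariant. Invariance under inversion makes the sum (2) real whenever its coefficients are real, so taking the real part in (14) amounts to taking the real parts of the coefficients. Hence $P$ is a Landau polynomial.

Each derivative of a coefficient costs at most $\text{const}\cdot(\log N)/\delta$. Therefore

$$\|P\|\le\text{const}\cdot N^{2\gamma}(N^\sigma\log N)^r,$$

and we may take $\kappa=2\gamma+\sigma r+1$.

**4. Its value.** Take a finite $B'\supset B$ with $\sum_{n\notin B'}|u_0(n)|<\alpha$. Define $U$ by three requirements: $K$ is close to $K_0$, $\sum|u-u_0|<\alpha$, and $\sum|n|^{\kappa+\lambda+2}|u(n)|$ is less than a fixed bound.

Discarding the amplitudes with $|n|>N$ then changes $P$ by at most $\text{const}\cdot\|P\|(\log N)N^{-\kappa-\lambda-2}$. For large $N$ it does not change $H$. So we discard them.

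Because of the gap, the relation $|K(m-m')|\le\delta$ divides the remaining indices into equivalence classes, and $z_i$ is exactly the sum over the class of $m_i$. For large $N$ no class contains two members of $B'$. There are two possibilities for a tuple.

- The class of some $m_i$ misses $B$. Then $|z_i|\le2\tau$, and (11) applies.
- The class of each $m_i$ contains some $m_i'\in B$. Then $z$ is within $2\alpha$ of the point (10) for $(m_i')$. If $(m_i')$ is not congruent, $\xi=0$. If it is congruent, $\xi=1$ and (12) applies.

Since $\sum\prod|u(m_i)|\le R^e$, (13) shows that all tuples outside the classes of good ones contribute at most $\text{const}\cdot N^{-\lambda-1}$ in total.

For the good tuple $(gn_i)$, summing each $m_i$ over its class turns $\prod u(m_i)e^{2\pi im_i\cdot\theta}$ into $\prod z_i$. The factor $I(p)\prod|z_i|^2y_i$ differs from one by at most $\text{const}\cdot(8\eta)^\ell$. Thus

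$$\Big|P(x)-\frac1{|G|}\sum_{g\in G}\langle Y_g\rangle\Big|\le\text{const}\cdot N^{-\lambda-1},\tag{15}$$

where $Y_g$ is the value of $Y$ for that tuple.

In case (a) each class is a single vector, so $Y_g=h(x\circ g)=h(x)$. This proves (9) in that case.

**5. The triple product.** In case (b) a class may contain many vectors. But the term $u_0(gn_i)e^{2\pi i\,gn_i\cdot\theta}$ dominates $z_i$, so

$$\arg z_i=2\pi\big(gn_i\cdot\theta+\varphi_i(\theta)\big)$$

with $\varphi_i$ smooth and periodic. Up to an error $\text{const}\cdot\eta^\ell$,

$$\mathbf v_i=\mathrm{Re}(z_i'/z_i)=K(gn_i+\nabla\varphi_i).$$

Expand the $\varphi_i$ in Fourier series. A term of the triple product that contains gradients survives the average only if their frequencies $m$ sum to zero. The corresponding columns $Km$ are then linearly dependent, so the term vanishes.⁵

Hence $\langle Y_g\rangle=\det g\,[KM_gn_1,KM_gn_2,KM_gn_3]$ to the same accuracy, and (15) gives (9). This completes the proof of the lemma.

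> ⁵ This is the classical fact that a Jacobian is a null Lagrangian; see Ball (1977). It lets us measure the lattice before we know that its peaks are well separated.

### III.C. The Wave-Vectors Are Diophantine.

We first show that *every* $K$ has a gap of type (b). Put $\delta_i=N^{-(D+1)i}$ for $i=1,\ldots,D+2$. Consider the rational span of the $n$ with $|n|\le2N$ and $|Kn|\le\delta_i$. These $D+2$ spaces are nested, so those for some $i$ and $i+1$ coincide.

By Cramer's rule, any $n$ with $|n|\le2N$ and $|Kn|\le\delta_i$ then has

$$|Kn|\le D(2N)^D\delta_{i+1}=D2^D\delta_i/N.$$

For large $N$, and with $\delta=\delta_i/4$, no such $|Kn|$ lies in $(\delta/2,4\delta]$. So there is a gap at one of $D+1$ prescribed scales, and it survives changes in $K$ much smaller than $\delta/N$. We may use the lemma with $\sigma=(D+1)^2+1$.

Next we find a distortion that moves a short vector. Consider the crystals having a given group of matrices $M_g$, and let $x_0$ be one of them. Let $E_1,E_2,\ldots$ be integral matrices forming a basis of the matrices that commute with every $M_g$.

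Every map $K'$ with $gK'=K'M_g$ has the form $K_0E$ with $E$ in their real span. To see this, take $E$ to be $K'$ followed by an equivariant right inverse of $K_0$. We claim that for these crystals, near $x_0$,

$$\max_j|KE_jn|\ge c|n|^{-b}\qquad(n\ne0),\tag{16}$$

with constants $b,c>0$.

Let $\Pi$ project $\mathbb R^D$ onto the isotypic components of those irreducible representations of $G$ that occur in $\mathbb R^3$. For nearby crystals the representation on $\mathbb R^3$ has the same character, by continuity, so $K\Pi=K$. In particular $\Pi n\ne0$.

The entries of $\Pi$ are algebraic numbers. Taking the field norm of a nonzero component of $\Pi n$ therefore gives $|\Pi n|\ge\text{const}\cdot|n|^{-b}$. The maps $K_0E_j$ have no common null vector in the range of $\Pi$, and this holds uniformly for $K$ near $K_0$. Since $KE_jn=KE_j\Pi n$, (16) follows.

Fix three index vectors with independent images under $K_0$. By (16), for each $0<|n|\le N$ there are a $j$ and a pair $n',n''$ among the three with

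$$\big|[KE_jn,Kn',Kn'']\big|\ge c'N^{-b}.\tag{17}$$

Apply the lemma with $\lambda=\kappa+2D+2b+10$, letting the first argument of $\omega$ run over a basis of $\mathbb Z^D$. Shrink $U$ so that (16) and (17) hold in it. Taking linear combinations gives, for each $0<|n|\le N$, each pair and each scale, a polynomial $P$ with

$$\|P\|\le\text{const}\cdot N^{\kappa+1},\qquad|P-\omega(n,n',n'')|\le\text{const}\cdot N^{1-\lambda}$$

wherever the gap is present. Put all of these in the list with weight $w=N^{-\kappa-D-3}$. There are $O(N^D)$ of them for each $N$, so their total norm is finite.

Now let $x$ be a crystal with the given matrices that minimizes $F_t$ over some $V\subset U$. Suppose that, for a large $N$, some $0<|n|\le N$ has $|Kn|\le N^{-\lambda}$. Choose the scale at which $K$ has its gap, choose $j,n',n''$ as in (17), and put

$$\varepsilon=N^{2-\lambda},\qquad x'=(K+sKE_j,\,u),\qquad s=\pm N^{b+1}\varepsilon .$$

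Both $x$ and $x'$ have the gap. Both matrices are equivariant, so at both points $\omega$ is just the ordinary triple product. Hence $|P(x)|\le\varepsilon$, while

$$\omega(x')=s\,[KE_jn,Kn',Kn'']+O(N^{-\lambda})+O(Ns^2).$$

Both error terms are $O(\varepsilon)$, and with the right sign of $s$ the first term is at most $-c'N\varepsilon$. So (7) holds for large $N$, with $\mu=Ns^2$.

By III.A this event has probability $O(N^{2b+\kappa+D+8-\lambda})=O(N^{-D-2})$. Summing over the choices of $P$ gives $O(N^{-2})$. By the Borel–Cantelli lemma, almost surely only finitely many $N$ admit such an event. Thus $x$ satisfies (A), with $\nu=\lambda$.

There are countably many groups of matrices. For each, countably many of the neighborhoods $U$ cover all the crystals, since the configuration space has a countable base. There are also countably many $V$. *With probability one, therefore, every stable crystal satisfies (A).*

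### III.D. Every Relation Is an Identity.

Fix $D$, an integer $\sigma$ and an invariant $h$. Consider the crystals $x_0$ whose point group leaves $h$ unchanged, in the sense of case (a), and at which $h$ has a nonzero derivative in some direction $v=(\dot K,\dot u)$ with $\dot u$ finitely supported.

Apply the lemma with $\lambda=\kappa+5$ and $\delta=N^{-\sigma}$. Rescale $v$ and shrink $U$ so that $\partial_vh>1$ on $U$. Put the resulting polynomials, one for each large $N$, in the list with weight $w=N^{-\kappa-2}$. Do this for countably many $U$ that cover all such $x_0$.

Suppose $x$ minimizes $F_t$ over some $V\subset U$, has $h(x)=0$, and satisfies (A) with $\nu<\sigma$. Put $\varepsilon=N^{-\lambda}$ and $x'=x-3\varepsilon v$. For every large $N$, both points have a gap of type (a), and $h(x')\le-3\varepsilon$. So (7) holds with $\mu=N\varepsilon^2$.

That event has probability $O(N^{\kappa+3-\lambda})=O(N^{-2})$. Almost surely it cannot occur for every large $N$. Taking the union over the countably many choices, we learn that at a stable crystal a vanishing $G$-symmetric invariant has vanishing derivative.

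An arbitrary invariant agrees on $S(x)$ with its average over $G$. Hence, with probability one, at every stable crystal $x$,

$$h(x)=0\quad\Longrightarrow\quad\partial_vh(x)=0\ \text{ for all }v\in S(x).\tag{18}$$

(Only finitely many amplitudes enter $h$, so it suffices to consider finitely supported $v$.)

To pass from (18) to (B), we differentiate along vector fields that take invariants to invariants. We use two kinds:

$$X=(KE_j,\,0),\qquad X=\Big(0,\ \sum_{g\in G}\big[\zeta\,u(gn_1)\cdots u(gn_q)\,1_{gn}+\zeta^*\,u(-gn_1)\cdots u(-gn_q)\,1_{-gn}\big]\Big).$$

In the second, $\zeta=1$ or $i$, and $n_1+\cdots+n_q=n\ne0$.

On $S(x)$ the second field equals (5) with $z=\zeta\prod u(n_i)$. So both kinds are tangent to $S(x)$ everywhere. At $x$ they span all its finitely supported directions, because the support of $u$ generates the lattice. By (18), if $h(x)=0$ then $Xh$ is another invariant vanishing at $x$.

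Suppose now that $h(x)=0$ but $h$ is not identically zero on $S(x)$. Its restriction is a polynomial that vanishes at $x$ to some finite order $k\ge1$. For some $X$, the leading homogeneous part has a nonzero derivative along $X(x)$, and then $Xh$ vanishes to order exactly $k-1$. After $k$ steps we reach an invariant that must vanish at $x$ and does not.

*With probability one, therefore, every stable crystal satisfies (B).* This proves Theorem 1.

### III.E. Slowly Decaying Amplitudes and Infinite Rank.

For Theorem 2 the index group is either $\mathbb Z^D$ or a rational vector space of countably infinite dimension. The latter accommodates every countable lattice.

A configuration is now an injective homomorphism $K$ from the index group to $\mathbb R^3$, together with amplitudes satisfying $\sum|u|<R$. We use pointwise convergence for $K$ and the $\ell^1$ norm for $u$, which again gives a Polish space. A crystal is a configuration whose peaks span $\mathbb R^3$. Its lattice is the group they generate, and $G$, $S(x)$ and the invariants refer to that lattice.

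Admissibility now requires continuity, and two derivatives along amplitude directions only. Any series (2) with continuous coefficients and finite norm qualifies.

In case (a) of the lemma, make three changes:

1. Choose $f$ so small that $T_f$ generates a group containing the indices of $h$, and $K_0T_f$ spans $\mathbb R^3$. Take the gauge functions on the group generated by $T_f$. The $G_f$ are again finite and decrease to $G$.

2. Average over the compact dual of the index group in place of the torus.

3. Replace $\beta((Km-\mathbf k)/\delta)$ by the indicator of $Km=\mathbf k$.

Since $K$ is injective, the indicator only tests equality of indices. So $P$ is a continuous function of $(K,u)$, and every class is a single vector. No truncation and no gap are needed. With $r=0$ the norm bound involves no derivatives, and (9) holds throughout $U$.

We can then omit III.C and repeat III.D with $\dot K=0$, using only the second kind of vector field. *This proves Theorem 2.*

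## IV. Example: Stable Crystals of Trigonal Type

Mermin illustrated his scheme with three families of trigonal crystals. His tables list the phase functions that symmetry allows. Theorem 1 says what else can be true of a stable member of each family.

Let $a$ be the length of a generating vector in the horizontal plane. Let $c$, and in rank 4 also $c'$, be the vertical components of the stacking vectors. The sum of the images of a stacking vector under the axial rotations is a vertical lattice vector, so $a^2$, $c^2$ and $c'^2$ are invariants. They can be varied independently within $S(x)$. By consequence 4, their values are algebraically independent.

| Family | Lattices | Independent lengths | Excluded by stability |
|---|---|---|---|
| Periodic | $P$ | $a,\ c$ | algebraic $c/a$; a sixfold diffraction pattern |
| Periodic | $R$ | $a,\ c$ | algebraic $c/a$, including every cubic metric |
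| Axial quasicrystals of odd prime-power order, on standard lattices | $P,\ R$ | $a,\ c$ | algebraic $c/a$ |
| Vertically quasiperiodic, rank 4 | $PP,\ RP$ | $a,\ c,\ c'$ | any algebraic relation among the three; a Liouville ratio $c'/c$ |

**Table 1.** Restrictions on stable trigonal crystals with rapidly decaying amplitudes, for almost every free energy. In every row the only absent peaks are those required by the screw and glide phase functions.

The first row shows the difference between the symmetry of a lattice and that of a diffraction pattern. Every trigonal distortion of the $P$ lattice leaves it hexagonal, so consequence 3 permits its sixfold axis. But a sixfold rotation is not in the trigonal Laue group, and by consequence 2 the intensities must reveal this.

In the last row the two parts of Theorem 1 constrain the incommensuration from opposite sides. By (B) the ratio $c'/c$ is transcendental. By (A) there is a $\nu$ for which

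$$|jc+j'c'|\ge\text{const}\cdot(|j|+|j'|)^{-\nu}$$

for all integers $j,j'$ not both zero. A stable crystal of this kind therefore cannot have the golden mean for its modulation ratio, nor a ratio that rational numbers approximate faster than every power.
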